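\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cen}{\mathcal{Z}}
\newcommand{\HLV}{H_{\mathrm{LV}}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Centr}{Centr}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Obs}{Obs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Higher cohomology and extensions of braces}
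\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lebed and Vendramin classified the central extensions of a brace by the second cohomology of a bicomplex. We classify the $n$-fold central extensions for all $n$, using a subcomplex with two rows. For a non-zero brace and non-zero torsion coefficients, the whole bicomplex gives the same answer below degree $2p$ and a different one in degree $2p$, where $p$ is the least prime occurring in the coefficients. We also show that every third cohomology class is the obstruction to an extension problem, whose kernel can be chosen finite when the brace and the coefficients are finite.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{(left) brace} is a set $A$ carrying an abelian group law $+$ and a group law $\circ$ for which all the maps
\[
\lambda_a\colon b\mapsto a\circ b-a
\]
are additive. These maps turn $N=(A,+)$ into a module over $G=(A,\circ)$. The notion is due to Rump \cite{Rump}, see also \cite{CJO}, and is the main algebraic tool in the study of involutive set-theoretic solutions to the Yang--Baxter equation. Any abelian group $\Gamma$ is a \emph{trivial} brace, with $\circ$ equal to $+$.

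An \emph{extension} of $A$ by a brace $I$ is a short exact sequence $0\to I\to E\to A\to0$ of braces. It is \emph{central} if $i\circ x=x\circ i=x+i$ for all $i\in I$, $x\in E$. Lebed and Vendramin \cite{LV} defined normalized cohomology groups, written here $\HLV^m(A;\Gamma)$, in all degrees $m\geqslant1$. Their main theorem says that $\HLV^2(A;\Gamma)$ classifies the central extensions of $A$ by $\Gamma$. This paper is about what becomes of that theorem above degree~$2$.

The higher analogues of central extensions are the $n$-fold central extensions of categorical Galois theory. Their classes form a group $\Centr^n(A,\Gamma)$. In Theorem~\ref{T:Higher} we prove that
\[
\Centr^n(A,\Gamma)\;\cong\;TH^{n+1}(A;\Gamma)\;\cong\;\Ext^n_{\Z G}(N,\Gamma)\qquad\text{for all } n\geqslant1,
\]
where $TH$ is the cohomology of an explicit subcomplex of the Lebed--Vendramin complex. This gives a map $\Centr^n(A,\Gamma)\to\HLV^{n+1}(A;\Gamma)$. For a prime $p$, we show that it is bijective for $n+1<2p$ if $(p-1)!$ is invertible on $\Gamma$, and that it is not surjective for $n+1=2p$ if $A\neq0$ and $\Gamma$ has an element of order $p$. The degrees in which the theorem of \cite{LV} holds unchanged for all $A$ and $\Gamma$ are exactly $2$ and $3$.

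Degree $3$ has a second meaning, which appears when centrality is dropped. An extension of $A$ by an arbitrary brace $I$ induces an outer action, or coupling. As for groups \cite{EM47}, a coupling comes from an extension if and only if a class in $H^3$ vanishes, and the extensions are then counted by $H^2$. The coefficients involve two groups,
\begin{align*}
\Fix(I)&=\{x\in I:\lambda_y(x)=x\text{ for all }y\in I\},\\
\Ann(I)&=\{x\in\Fix(I):\lambda_x=\mathrm{id}\}.
\end{align*}
Theorem~\ref{T:Real} determines all the coefficients and all the classes arising in this way. The coefficients are subject to one evident condition, and the classes to none. Moreover, finite data are realized by a finite brace $I$. In particular, every element of $\HLV^3(A;\Gamma)$ is an obstruction.

Sections \ref{S:Trunc}--\ref{S:Higher} deal with trivial coefficients and higher central extensions. Sections \ref{S:Coeff}--\ref{S:General} set up the obstruction, following the classical pattern, and Section~\ref{S:Real} contains the realization theorem.

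Extensions by a trivial brace with a non-trivial action were classified by Bachiller \cite{Bach} and by Guccione, Guccione, and Valqui \cite{GGV}; see also Ben David and Ginosar \cite{BDG} and, for skew braces, Rathee and Yadav \cite{RY}. For arbitrary kernels, \cite{GGV} describes extensions by a system of equations. Rathee \cite{Rathee} considers couplings of skew braces, and an action of a second cohomology group on extensions which is transitive for trivial kernels. The general obstruction theory of Bourn and Montoli \cite{BM} requires action accessibility, which Albano and Stefanelli \cite{AS} showed to fail for braces. Letourmy \cite{Let} recently built a cohomology of skew braces in all degrees and interpreted it in degree~$2$. We borrow from that work the section pairs, their modules, and their bar cochains; to remain among braces, we add a Harrison condition. The interpretation of comonadic cohomology by higher central extensions is due to Rodelo and Van der Linden \cite{RV12,RV16}. That Harrison cohomology is well behaved in characteristic zero, but has unwanted classes in positive characteristic, goes back to Barr \cite{Barr}.

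\section{Truncated brace cohomology}\label{S:Trunc}

The letters $A$, $N$, $G$, $\Gamma$ keep the meaning they had above, and $G$ acts trivially on $\Gamma$. We write $(C^\bullet(K,-),\delta)$ for the normalized standard cochain complex of a group~$K$.

Let $(B,\partial)$ be the normalized bar complex computing $H_\bullet(N,\Z)$. It has as a basis the words $[u_1|\cdots|u_j]$ in the alphabet $N\setminus\{0\}$. With the signed shuffle product, $B$ is a graded-commutative differential algebra in which odd elements square to zero. Put $J=B_{>0}$ and $Q=Q(N)=J/J^2$. For a $G$-module $F$, the \emph{Harrison complex} $\Ha^j(N,F)=\Hom(Q_j,F)$, $j\geqslant1$, is a complex of $G$-modules for the diagonal action.

The normalized bicomplex of \cite[Section 4]{LV} is
\begin{equation}\label{E:LV}
C^i(G,\Ha^j(N,\Gamma)),\qquad i\geqslant0,\ j\geqslant1.
\end{equation}
Indeed, it is written there in variables $(a_1,\dots,a_i;u_1,\dots,u_j)$, using the operation $a\cdot b=\lambda_a^{-1}(b)$. The substitution $a_1+\dots+a_k=g_1\circ\dots\circ g_k$, $1\leqslant k\leqslant i$, respects degenerate tuples and turns the horizontal differential into that of the group $G$. The vertical one is the Harrison differential, up to sign. Thus $\HLV^\bullet(A;\Gamma)$ is the total cohomology of \eqref{E:LV}.

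\begin{defn}
The \emph{truncated cohomology} $TH^\bullet(A;\Gamma)$ is the total cohomology of the subcomplex of \eqref{E:LV} obtained by replacing $\Ha^\bullet$ with
\[
\Ha^1\longrightarrow\Ker(\Ha^2\to\Ha^3).
\]
The inclusion induces maps $\iota^m\colon TH^m(A;\Gamma)\to\HLV^m(A;\Gamma)$.
\end{defn}

\begin{pro}\label{P:Ext}
For $n\geqslant0$ one has $TH^{n+1}(A;\Gamma)\cong\Ext^n_{\Z G}(N,\Gamma)$.
\end{pro}

\begin{proof}
Consider the exact sequence of $G$-modules $0\to K\to B_1\to N\to0$. The elements $[u]+[v]-[u+v]$, where $[0]=0$, generate $K$. Evaluation on them embeds $\Hom(K,\Gamma)$ into the group $\Ker(\Ha^2\to\Ha^3)$ of symmetric $2$-cocycles. This embedding is onto: a symmetric cocycle defines an abelian extension of $N$ by $\Gamma$ with a section, and the linearization of this section on $B_1$ restricts to the required map $K\to\Gamma$. So the truncated Harrison complex is $\Hom(K\to B_1,\Gamma)$, shifted by one. Since $K$ and $B_1$ are free abelian, the tensor product of $K\to B_1$ with the normalized bar resolution of $G$ is a free $\Z G$-resolution of $N$. Applying $\Hom_G(-,\Gamma)$ to it gives the truncated total complex.
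\end{proof}

To compare the two theories we need to know how far the Harrison complex is exact.

\begin{lem}\label{L:Harrison}
Let $p$ be a prime, and $F$ be a module over $R=\Z[1/(p-1)!]$. For any abelian group $N$ one has $H^j(\Ha^\bullet(N,F))=0$ for $3\leqslant j<2p$.
\end{lem}

\begin{proof}
In this proof $B$, $J$, and $Q$ are tensored with the principal ideal domain $R$. The symbol $\Sym$ stands for the algebra which is polynomial on even generators and exterior on odd ones.

\emph{Step 1: the algebra $B$ is free in degrees $<2p$.} Order the alphabet. A word $w$ is uniquely a concatenation $l_1^{a_1}\cdots l_k^{a_k}$ of Lyndon words $l_1>\dots>l_k$. By Radford's theorem \cite[Theorem 6.1]{Reu}, $w$ is the largest word among the shuffles of these factors, and it occurs $a_1!\cdots a_k!$ times, that is, only by permuting equal factors. Take as generators the Lyndon words, and the words $ll$ with $l$ Lyndon of odd length. Grouping the equal odd factors of $w$ in twos gives a bijection between words and basis monomials of $\Sym$ on these generators. In $B$, the monomial attached to $w$ is a combination of $w$ and of smaller rearrangements of $w$. The coefficient of $w$ is
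\[
\pm\prod_{l_i\text{ even}}a_i!\prod_{l_i\text{ odd}}\lfloor a_i/2\rfloor!\,,
\]
because the signs of the shuffles of $b$ strings of length two and at most one string of length one add up to $b!$. If $w$ has length $<2p$, this coefficient is a unit, and the claim follows by triangularity. Consequently, $Q_j$ is free for $j<2p$, and the chain maps $\Sym^k(Q)\to J^k/J^{k+1}$ are bijective in degrees $<2p$.

\emph{Step 2: if $N$ is free abelian, then $H_m(Q)=0$ for $2\leqslant m<2p$.} Put $V=H_1(Q)=R\otimes N$. Then $H_\bullet(B)=\bigwedge V$ as an algebra \cite[Section V.6]{Brown}. We use induction on $m$. By Step 1 and the induction hypothesis, $Q$ is a direct sum of $V$ in degree $1$, of complexes $Ra\to R\,\partial a$ with $2\leqslant\deg a\leqslant m$, and of a complex living in degrees $\geqslant m$. For odd $a$, the algebra $\Sym(a,\partial a)$ has no homology in positive degrees. For even $a$, the formula $\partial a^k=ka^{k-1}\partial a$ shows that it has none in positive degrees $<2p-1$. By the K\"unneth formula, $H_{m-1}(J^k/J^{k+1})$ is therefore $\bigwedge^{m-1}V$ for $k=m-1$, and zero for other $k$.

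For $m\geqslant3$ it follows that $\bigwedge^{m-1}V=H_{m-1}(J^{m-1})$ maps onto $H_{m-1}(J^2)$. As it maps isomorphically to $H_{m-1}(J)$, the last arrow of the exact sequence
\[
H_m(J)\to H_m(Q)\to H_{m-1}(J^2)\to H_{m-1}(J)
\]
is injective. This also holds for $m=2$, since $H_1(J^2)=0$. The first arrow vanishes, because $H_m(J)$ is spanned by products. Hence $H_m(Q)=0$.

\emph{Step 3: the general case.} Let $N_\bullet\to N$ be the simplicial resolution by free abelian groups coming from the adjunction with pointed sets. It is a homotopy equivalence of pointed simplicial sets. Each $Q_j(N)$ is a functor of the pointed set $N$, so $\Tot Q(N_\bullet)\to Q(N)$ is a quasi-isomorphism. Step 2 now gives $H_j(Q(N))=H_{j-1}(R\otimes N_\bullet)=0$ for $2\leqslant j<2p$.

Finally, let $3\leqslant j<2p$. A cocycle $Q_j\to F$ factors through $\partial Q_j=\Ker(Q_{j-1}\to Q_{j-2})$. This is a direct summand of $Q_{j-1}$, since $\partial Q_{j-1}$ is free. So the cocycle is a coboundary.
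\end{proof}

The next lemma shows that the range cannot be enlarged.

\begin{lem}\label{L:Exotic}
If $A\neq0$ and $\Gamma$ contains an element $\gamma$ of prime order $p$, then $\iota^{2p}$ is not surjective.
\end{lem}

\begin{proof}
Let $\theta\colon N\to\Z$ be the characteristic function of $N\setminus\{0\}$. Put $z=\delta\theta$ if $|N|>2$, and $z=\frac12\delta\theta$ if $|N|=2$. Then $z$ is a $G$-invariant cocycle in $\Ha^2(N,\Z)$, and $z(x)=1$ for some word $x=[u|v]$. Denote by $z^k$ its cup powers. Deconcatenation is multiplicative for the shuffle product, and $z$ has even degree and kills $J^2$. Therefore
\begin{equation}\label{E:Binom}
z^k(bb')=\sum\nolimits_i\binom ki z^i(b)\,z^{k-i}(b'),\qquad b,b'\in B.
\end{equation}
In particular $c=z^p\gamma$ kills $J^2$. Being a $G$-invariant cocycle, $c$ is a total cocycle of \eqref{E:LV}, of bidegree $(0,2p)$.

The chains $x^k/k!$ are integral, since permuting the $k$ copies of $x$ acts freely on the shuffles and preserves their signs. For $y=x^p/p!$, formula \eqref{E:Binom} gives $z^p(y)=1$, whereas $\partial y=(\partial x)\,x^{p-1}/(p-1)!$ lies in $J^2$. Hence evaluating the $(0,2p)$-component on $y$ kills all total coboundaries. It also kills the truncated subcomplex, but it sends $c$ to $\gamma\neq0$.
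\end{proof}

\section{Higher central extensions vs.\ truncated cocycles}\label{S:Higher}

Two ideals $K,K'$ of a brace \emph{commute} if $x\circ y=y\circ x=x+y$ for all $x\in K$, $y\in K'$. The following is the definition of \cite{RV16}, spelled out for braces.

\begin{defn}
An \emph{$n$-fold extension} of $A$ is a commutative cube of braces $E_\sigma$, $\sigma\subseteq[n]=\{1,\dots,n\}$, with maps $E_\sigma\to E_\tau$ for $\tau\subseteq\sigma$, such that $E_\emptyset=A$ and the map $E_\sigma\to\lim_{\tau\subsetneq\sigma}E_\tau$ is onto for all $\sigma\neq\emptyset$. Put $K_i=\Ker(E_{[n]}\to E_{[n]\setminus\{i\}})$. The extension is \emph{central} if the ideals $\bigcap_{i\in\sigma}K_i$ and $\bigcap_{i\notin\sigma}K_i$ of $E_{[n]}$ commute for every $\sigma$. It is an extension \emph{by $\Gamma$} when an identification $\bigcap_iK_i=\Gamma$ is given. We denote by $\Centr^n(A,\Gamma)$ the set of $n$-fold central extensions of $A$ by $\Gamma$, modulo the equivalence generated by the morphisms of cubes fixing $A$ and $\Gamma$.
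\end{defn}

For $n=1$ this is the set studied in \cite{LV}. Let $P_\bullet\to A$ be the simplicial resolution by free braces coming from the adjunction with sets. Rodelo and Van der Linden \cite{RV12,RV16}, building on Duskin \cite{Dus}, proved that
\begin{equation}\label{E:RV}
\Centr^n(A,\Gamma)\cong H^n(\Hom(P_\bullet,\Gamma)),\qquad n\geqslant1,
\end{equation}
where $\Hom$ is taken in the variety. Their theorem holds for any abelian object $\Gamma$ of a semi-abelian variety satisfying the ``Smith is Huq'' condition. Skew braces form such a variety \cite{BFP}, and hence so does the subvariety of braces. To compute the right-hand side, one fact on free braces suffices.

\begin{lem}\label{L:Proj}
If $A$ is a free brace, then $N$ is a projective $\Z G$-module.
\end{lem}

\begin{proof}
We use a familiar construction, cf.\ \cite{BDG,Bach}. Let $q\colon U\to N$ be a surjection of $G$-modules. Put $x\circ y=x+q(x)y$, where $q(x)$ acts as an element of $G$. Then $q(x\circ y)=q(x)\circ q(y)$, so $U$ is a brace and $q$ is a brace morphism. It has a brace section $s$. This section is additive, and $s(\lambda_ab)=\lambda_{s(a)}s(b)=a\,s(b)$, so it is $G$-linear.
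\end{proof}

\begin{lem}\label{L:Comonad}
For any brace $A$ one has $H^n(\Hom(P_\bullet,\Gamma))\cong\Ext^n_{\Z G}(N,\Gamma)$.
\end{lem}

\begin{proof}
Let $Y(A)$, with $Y_q(A)=\Z[G^q]\otimes N$, be the standard complex computing $H_\bullet(G,N)$, and let $A_{\mathrm{ab}}=H_0(G,N)$. Brace morphisms $A\to\Gamma$ are the same as additive maps $A_{\mathrm{ab}}\to\Gamma$. Consider the maps
\[
(P_\bullet)_{\mathrm{ab}}\longleftarrow\Tot Y(P_\bullet)\longrightarrow Y(A).
\]
By Lemma~\ref{L:Proj}, the left one is a quasi-isomorphism, and $(P_\bullet)_{\mathrm{ab}}$ consists of free abelian groups. Next, $P_\bullet\to A$ is a homotopy equivalence of simplicial sets. So $\Z[P_\bullet^q]\to\Z[G^q]$ is a homotopy equivalence, and $(P_\bullet,+)\to N$ is a quasi-isomorphism. By the Eilenberg--Zilber theorem, $Y_q(P_\bullet)\to Y_q(A)$ is a quasi-isomorphism for each $q$, and hence so is the right map.

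Now let $X$ be the complex of $G$-coinvariants of a free resolution of $N$. It is connected by quasi-isomorphisms to $Y(A)$, and thus to $(P_\bullet)_{\mathrm{ab}}$. The complexes of free abelian groups $X$ and $(P_\bullet)_{\mathrm{ab}}$ are then homotopy equivalent. It remains to apply $\Hom(-,\Gamma)$.
\end{proof}

We arrive at our first main result.

\begin{thm}\label{T:Higher}
Let $A$ be a brace, $\Gamma$ be an abelian group, and $p$ be a prime.
\begin{enumerate}
\item For all $n\geqslant1$ one has $\Centr^n(A,\Gamma)\cong TH^{n+1}(A;\Gamma)\cong\Ext^n_{\Z G}(N,\Gamma)$.
\item If multiplication by $(p-1)!$ is bijective on $\Gamma$, then the resulting map
\begin{equation}\label{E:Comp}
\Centr^n(A,\Gamma)\longrightarrow\HLV^{n+1}(A;\Gamma)
\end{equation}
is bijective for $n+1<2p$, and injective for $n+1=2p$.
\item If $A\neq0$ and $\Gamma$ has an element of order $p$, then \eqref{E:Comp} is not surjective for $n+1=2p$.
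\end{enumerate}
\end{thm}

\begin{proof}
The first point combines \eqref{E:RV}, Lemma~\ref{L:Comonad}, and Proposition~\ref{P:Ext}. In the second, Lemma~\ref{L:Harrison} says that the quotient of $\Ha^\bullet(N,\Gamma)$ by its truncation is exact in degrees $<2p$. The functors $C^i(G,-)$ are exact, so the same is true for the quotient of the total complexes, and the long exact sequence concludes. The third point is Lemma~\ref{L:Exotic}.
\end{proof}

\begin{rem}
The map \eqref{E:Comp} is thus always bijective for $n\leqslant2$, and it is bijective for all $n$ if $\Gamma$ is a rational vector space. Suppose that $A\neq0$, that $\Gamma\neq0$ is a torsion group, and that $p$ is the least order of a non-zero element of $\Gamma$. Then the first failure occurs exactly in degree $2p$; for finite $A$ and $\Gamma$, the two sides have different cardinalities there. For $\Gamma=\mathbb C^\times$ the first failure is in degree $4$. For coefficients such as $\Z$ we do not locate it, although point (1) still gives the classification in all degrees.
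\end{rem}

\begin{example}\label{EX:Zp}
Let $A=\Gamma=\Z/p$ be trivial. Then \eqref{E:LV} is the tensor product over $\mathbb F_p$ of $C^\bullet(G,\mathbb F_p)$ and $\Ha^\bullet(N,\mathbb F_p)$. The first factor has one-dimensional cohomology in every degree. The second has one-dimensional cohomology in degrees $1$ and $2$, and a non-zero class in degree $2p$. Hence $\Centr^n(A,\Gamma)\cong(\Z/p)^2$ for all $n\geqslant1$, while $\HLV^{n+1}(A;\Gamma)$ is strictly larger whenever $n+1\geqslant2p$. With $p=2$, this excludes every degree above $3$.
\end{example}

\section{Brace cohomology with general coefficients}\label{S:Coeff}

The symmetries of a brace which are relevant to extensions need not form a brace. We therefore work with the section pairs of \cite{Let}, to which we add a commutativity assumption.

\begin{defn}
A \emph{pair} is a group $L$ with two endomorphisms $e_0,e_1$ such that $e_ie_j=e_i$ for all $i,j$, and whose common kernel $L_+$ is abelian. Morphisms of pairs commute with the $e_i$. We write $x\mapsto\bar x$ for the projection onto $L_\circ=L/L_+$, and $s_i\colon L_\circ\to L$ for its section induced by $e_i$. The pair is \emph{regular}, respectively \emph{separated}, if the map
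\[
\rho\colon L_\circ\to L_+,\qquad\rho(g)=s_1(g)s_0(g)^{-1},
\]
is bijective, respectively injective.
\end{defn}

The map $\rho$ is a $1$-cocycle. It is injective if and only if $s_0(L_\circ)\cap s_1(L_\circ)=1$. A brace $A$ yields the regular pair
\[
\Lambda_A=N\rtimes G,\qquad e_0(u,a)=(0,a),\quad e_1(u,a)=(a,a).
\]
The usual description of braces by bijective $1$-cocycles says that this is an equivalence between braces and regular pairs. A short sequence of pairs is exact if and only if its $+$ and $\circ$ parts are. In an exact sequence of pairs $1\to L\to D\to\Pi\to1$ with $L$ regular, the cocycle identity shows that $\rho$ maps each coset of $L_\circ$ bijectively onto a coset of $L_+$. So $D$ is regular if $L$ and $\Pi$ are. Extensions of $A$ by $I$ are thus the same as extensions of the pair $\Lambda_A$ by $\Lambda_I$. From now on $\Lambda=\Lambda_A$.

An \emph{action} of a pair $\Pi$ on a pair $L$ is an action by group automorphisms such that $e_i({}^xl)={}^{e_ix}(e_il)$, and $\Pi_+$ fixes $L_+$ pointwise. Then $L\rtimes\Pi$ is a pair. If the group $L$ is abelian, we call it a \emph{$\Pi$-module}.

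Let $\Act(L)$ be the group of triples $\alpha=(\alpha_*,\alpha_0,\alpha_1)$ of automorphisms of the group $L$ which agree on $L_+$ and satisfy
\[
e_i(\alpha_j(l))=\alpha_i(e_i(l)),\qquad i\in\{0,1\},\ j\in\{*,0,1\}.
\]
For abelian $L$, such triples appear in \cite[Section 3]{Let}. Put $e_i\alpha=(\alpha_i,\alpha_0,\alpha_1)$. The elements of $\Act(L)_+$ have the form $(\beta,1,1)$, with $\beta$ trivial on $L_+$ and on $L_\circ$. They commute, so $\Act(L)$ is a pair. It acts on $L$ by $\alpha(l)=\alpha_*(l)$. Actions of $\Pi$ on $L$ correspond to morphisms $\Pi\to\Act(L)$, the element $x$ going to the triple of automorphisms induced by $x$, $e_0x$, $e_1x$. Conjugation gives a morphism $\inn\colon L\to\Act(L)$ with $\alpha\inn(l)\alpha^{-1}=\inn(\alpha(l))$. We get an exact sequence of pairs
\[
1\to\Cen(L)\to L\xrightarrow{\inn}\Act(L)\to\Out(L)\to1,
\]
in which the \emph{centre} $\Cen(L)$ is an $\Out(L)$-module. It consists of those $l$ for which $l$, $e_0l$, and $e_1l$ are central in $L$. For a brace $I$, this means that
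\begin{equation}\label{E:Centre}
\Cen(\Lambda_I)_+=\Fix(I),\qquad\Cen(\Lambda_I)_\circ=\Ann(I),
\end{equation}
with $\rho$ the inclusion. We abbreviate this pair to $\Cen(I)$. It is always separated, but in general not regular.

An \emph{equivariant $n$-cochain} with values in a pair $L$ is a map $c\colon\Lambda^n\to L$ which is trivial whenever an argument is, and satisfies $c(e_ix_1,\dots,e_ix_n)=e_ic(x_1,\dots,x_n)$. The last condition says that, for some $\bar c\colon G^n\to L_\circ$,
\begin{equation}\label{E:Equiv}
\overline{c(x)}=\bar c(\bar x),\qquad c(s_ig)=s_i\bar c(g)\qquad(x\in\Lambda^n,\ g\in G^n).
\end{equation}
In particular, $c(x)\in L_+$ as soon as one argument lies in $N$. A $2$-cochain is called \emph{symmetric} if its restriction to $N^2$ is.

\begin{lem}\label{L:Lift}
Equivariant cochains lift along surjections of pairs. A symmetric one has a symmetric lift.
\end{lem}

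\begin{proof}
Choose a normalized lift of $\bar c$. By \eqref{E:Equiv}, it prescribes the lift of $c$ on $s_0(G)^n$ and on $s_1(G)^n$. There is no conflict, as these sets share only $(1,\dots,1)$. At any other non-degenerate tuple, take a preimage with the prescribed $\circ$ part; it exists because the surjection is onto on the $+$ parts. These choices are independent, so on $N^2$ they can be made symmetrically.
\end{proof}

Identify $G$ with $s_0(G)$. For $c\in C^{i+j}(\Lambda,M)$, let $\nabla^{i,j}c\,(g_1,\dots,g_i;u_1,\dots,u_j)$ be the signed sum of the values of $c$ on all shuffles of the two strings, where an entry $u$ preceded by $g_1,\dots,g_k$ is replaced with $(g_1\cdots g_k)^{-1}u(g_1\cdots g_k)$. This defines the shuffle map of Hochschild and Serre \cite{HS},
\[
\nabla\colon C^\bullet(\Lambda,M)\to\Tot C^\bullet(G,C^\bullet(N,M)).
\]
It is a surjective quasi-isomorphism. Indeed, the nerve of $N\rtimes G$ is the diagonal of a bisimplicial set with terms $G^i\times N^j$, and $\nabla$ is dual to the normalized Eilenberg--Zilber map, which is a split injective homotopy equivalence \cite[Section 2]{EM54}. We call $c$ \emph{Harrison} if every $\nabla^{i,j}c$ kills $J^2$ in the variables $u$. In degree $2$, this means that $c$ is symmetric.

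\begin{defn}
For a $\Lambda$-module $M$ and $n\geqslant1$, let $C^n(A;M)$ be the group of equivariant Harrison cochains $\Lambda^n\to M$. The cohomology of $(C^\bullet(A;M),\delta)$ is denoted by $H^\bullet(A;M)$.
\end{defn}

This is a complex, since for $j\geqslant1$ the maps $\nabla^{i,j}c$ take values in $M_+$, on which $N$ acts trivially.

\begin{pro}\label{P:Trivial}
For the trivial action on $\Lambda_\Gamma$, one has $H^n(A;\Lambda_\Gamma)\cong\HLV^n(A;\Gamma)$ for all $n\geqslant1$.
\end{pro}

\begin{proof}
Let $c'$ be the first coordinate of an equivariant cochain with values in $\Lambda_\Gamma=\Gamma\times\Gamma$. Conditions \eqref{E:Equiv} read $c'(s_0g)=0$ and $c'(s_1g)=\bar c(g)$. So $c\mapsto c'$ identifies $C^\bullet(A;\Lambda_\Gamma)$ with the preimage under $\nabla$ of the total complex of \eqref{E:LV}. The kernel of $\nabla$ is acyclic, whence the result.
\end{proof}

\begin{lem}\label{L:Efface}
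Let $M$ be a $\Lambda$-module. Embed it, as the constants, into $M'=\Fun(G,M)$, with pointwise $e_i$ and with $(xf)(g)=xf(\bar x^{-1}g)$. Then $H^3(A;M')=0$.
\end{lem}

\begin{proof}
Let $k$ be a $3$-cocycle. The $G$-module $M'_\circ$ is coinduced, so $\bar k=\delta\bar b$ for some $\bar b$. As in Lemma~\ref{L:Lift}, $\bar b$ comes from some $b\in C^2(A;M')$. Subtracting $\delta b$, we may assume that $k$ takes values in $F=\Fun(G,M_+)$ and vanishes on both $s_i(G)^3$.

The Harrison cochains in $C^\bullet(\Lambda,F)$ form a complex quasi-isomorphic, via $\nabla$, to $\Tot C^\bullet(G,\Ha^\bullet(N,F))$, where we now include the row $\Ha^0=F$. The $G$-modules $\Ha^j(N,F)=\Fun(G,\Ha^j(N,M_+))$ are coinduced. So the third cohomology of this complex is $H^3(\Ha^\bullet(N,M_+))$, which is zero by Lemma~\ref{L:Harrison} with $p=2$. Thus $k=\delta b'$ for a symmetric $b'\in C^2(\Lambda,F)$. The restriction of $b'$ to $s_i(G)$ is a cocycle, hence the coboundary of some $a_i$. As $s_0(G)\cap s_1(G)=1$, there is $a\in C^1(\Lambda,F)$ extending $a_0$ and $a_1$. Then $b'-\delta a$ lies in $C^2(A;M')$, and its coboundary is $k$.
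\end{proof}

\section{General brace extensions}\label{S:General}

In this section we run the argument of Eilenberg and MacLane, as presented in \cite[Section IV.8]{ML}, with equivariant cochains.

\begin{defn}
A \emph{coupling} of $A$ to a pair $L$ is a morphism $\chi\colon\Lambda\to\Out(L)$. It makes $\Cen(L)$ a $\Lambda$-module. A coupling to a brace $I$ is a coupling to $\Lambda_I$.
\end{defn}

Any extension induces a coupling, by conjugation. For a brace extension $E$, it records the restrictions to $I$ of $\lambda_x$ and of multiplicative conjugation by $x\in E$, up to a change of $x$ within its coset.

A \emph{lifting} of $\chi$ consists of an equivariant cochain $\alpha\colon\Lambda\to\Act(L)$ over $\chi$ and a symmetric equivariant cochain $t\colon\Lambda^2\to L$ such that $\alpha_x\alpha_y=\inn(t(x,y))\alpha_{xy}$. Its \emph{defect} $k$ is defined by
\begin{equation}\label{E:Defect}
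\alpha_x(t(y,z))\,t(x,yz)=k(x,y,z)\,t(x,y)\,t(xy,z).
\end{equation}

\begin{lem}\label{L:Obs}
Every coupling $\chi$ has a lifting. Its defect is a cocycle in $C^3(A;\Cen(L))$, whose class $\Obs(\chi)$ depends on $\chi$ only.
\end{lem}

\begin{proof}
Lemma~\ref{L:Lift} provides $\alpha$. The cochain $\alpha_x\alpha_y\alpha_{xy}^{-1}$ takes values in $\inn(L)$, and is symmetric because $\Act(L)_+$ is abelian. So the same lemma provides $t$. The defect is equivariant, and associativity in $\Act(L)$ gives $\inn(k)=1$. It is a cocycle by \cite[Section IV.8]{ML}.

Let us check that $k$ is Harrison. If two of $x,y,z$ lie in $N$, then all terms of \eqref{E:Defect} lie in the abelian group $L_+$, which is fixed by the $\alpha_u$, $u\in N$. On $N^3$, the map $k$ is thus the coboundary of a symmetric cochain, so it kills $J^2$. For $g\in G$ and $u\in N$, put $u'=g^{-1}ug$ and $f(u)=t(g,u')-t(u,g)$. Then
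\begin{align*}
\nabla^{1,2}k(g;u,v)&=k(g,u',v')-k(u,g,v')+k(u,v,g)\\
&=\alpha_g(t(u',v'))-t(u,v)+f(uv)-f(u)-f(v),
\end{align*}
which is symmetric in $u$ and $v$. There are no other conditions in degree $3$.

For a fixed $\alpha$, the other choices of $t$ are the $bt$ with $b\in C^2(A;\Cen(L))$, and they change $k$ by $\delta b$. By Lemma~\ref{L:Lift}, the other choices of $\alpha$ are given by equivariant cochains $a\colon\Lambda\to L$, through the first of the formulas
\begin{equation}\label{E:Gauge}
\alpha'_x=\inn(a(x))\alpha_x,\qquad t'(x,y)=a(x)\,\alpha_x(a(y))\,t(x,y)\,a(xy)^{-1}.
\end{equation}
Here $t'$ is equivariant and symmetric, and $(\alpha',t')$ has the same defect as $(\alpha,t)$, again by \cite[Section IV.8]{ML}.
\end{proof}

\begin{lem}\label{L:Factor}
If $(\alpha,t)$ has trivial defect, then the set $L\times\Lambda$, with componentwise $e_i$ and with
\[
(l,x)(l',y)=(l\,\alpha_x(l')\,t(x,y),\,xy),
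\]
is an extension of pairs with coupling $\chi$. Up to equivalence, all extensions with coupling $\chi$ arise in this way. Two liftings give equivalent extensions if and only if they are related by \eqref{E:Gauge}.
\end{lem}

\begin{proof}
The formula is the usual crossed product of groups. The $e_i$ are endomorphisms because $\alpha$ and $t$ are equivariant. Their kernel $L_+\times N$ is abelian because $t$ is symmetric and the $\alpha_u$ fix $L_+$. Conversely, by Lemma~\ref{L:Lift} an extension has a section $\sigma$ which is an equivariant cochain. Conjugation by $\sigma(x)$, together with $t(x,y)=\sigma(x)\sigma(y)\sigma(xy)^{-1}$, gives a lifting with trivial defect, and $(l,x)\mapsto l\sigma(x)$ is an equivalence. Replacing $\sigma$ with another such section $a\sigma$ has the effect \eqref{E:Gauge}.
\end{proof}

\begin{pro}\label{P:Class}
Let $A$ and $I$ be braces. A coupling $\chi$ of $A$ to $I$ is induced by a brace extension if and only if $\Obs(\chi)=0$ in $H^3(A;\Cen(I))$. In this case $H^2(A;\Cen(I))$ acts freely and transitively on the equivalence classes of extensions inducing $\chi$.
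\end{pro}

\begin{proof}
By the two lemmas we may fix $\alpha$. The defects of the liftings $(\alpha,bt)$ run through the class $\Obs(\chi)$, which gives the first claim. The cochains $t$ with trivial defect, if any, form a torsor under the $2$-cocycles. The changes \eqref{E:Gauge} preserving $\alpha$ are those with $a\in C^1(A;\Cen(I))$, and they multiply $t$ by $\delta a$.
\end{proof}

For $I=\Gamma$ and the trivial coupling, Propositions \ref{P:Class} and \ref{P:Trivial} give back the theorem of \cite{LV}. In general one cannot use $\Ann(I)$ alone as coefficients.

\begin{example}
Let $E=\Z/3\times\Z/4$, with $\lambda_{(x,a)}(y,b)=(\varepsilon(a)y,(1+2a)b)$, where $\varepsilon(0)=\varepsilon(1)=1$ and $\varepsilon(2)=\varepsilon(3)=-1$. This brace is an extension of $\Z/2$ by $I=\Z/3\times\{0,2\}$. Its coupling is trivial, since $c=(0,1)$ satisfies $c\circ i=i\circ c=c+i$ for all $i\in I$. Its additive group is cyclic, so it is not the direct product. Here $\Ann(I)=0$, while $\Fix(I)\cong\Z/2$.
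\end{example}

\section{Obstructions vs.\ $3$-cocycles}\label{S:Real}

We now start with a separated $\Lambda$-module $M$ and a class in $H^3(A;M)$, and look for a brace with centre $M$ and a coupling with this obstruction. The difficulty lies in making the kernel regular while keeping it finite. We first place $M$ inside the centre of a regular pair, working over $N$ and then over $\Lambda$. We then remove the rest of the centre.

View $N$ as a pair with trivial $e_i$. A module over it has the form $F\oplus Z$, with
\[
e_0(f,z)=(0,z),\qquad e_1(f,z)=(\rho z,z),\qquad u(f,z)=(f+\phi_uz,z),
\]
where $\rho\in\Hom(Z,F)$, and $\phi\colon N\to\Hom(Z,F)$ is additive. In other words, it is a family of homomorphisms $\rho_u=\rho+\phi_u$ depending affinely on $u\in N$.

If this module is the restriction of a separated $\Lambda$-module, then all the $\rho_u$ are injective. Indeed, $\rho_uz=0$ means that $u\,s_1(z)=s_0(z)$. Since $\Lambda$ is regular, we can write $u=s_0(g)^{-1}s_1(g)$. Then $s_1(gz)=s_0(gz)$, and so $z=0$.

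Recall that a subgroup is \emph{essential} if it meets every non-zero subgroup non-trivially.

\begin{lem}\label{L:Essential}
An $N$-module with all $\rho_u$ injective embeds into one in which all $\rho_u$ are injective with essential image. If $N$ and the given module are finite, the larger module can be chosen finite.
\end{lem}

\begin{proof}
In the finite case we use a form of Higman's linearization trick, one prime $p$ at a time. On the $p$-torsion, $\rho_u\colon Z[p]\to F[p]$ depends only on $u$ modulo $pN$. Choose an $\mathbb F_p$-space $K$ and linear maps $c_u\colon K\to F[p]$, also depending only on $u$ modulo $pN$, such that $(\rho_u,c_u)\colon Z[p]\oplus K\to F[p]$ is bijective. Put $K_i=K\otimes N^{\otimes i}$. Every function on the finite vector space $N/pN$ is polynomial, so $c_u(y)=\sum_{i=0}^db_i(y\otimes u^{\otimes i})$ for some linear maps $b_i\colon K_i\to F[p]$. Set
\begin{gather*}
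Z'=Z\oplus K_0\oplus\dots\oplus K_d,\qquad F'=F\oplus K_1\oplus\dots\oplus K_d,\\
\rho'_u(z,y_0,\dots,y_d)=\Bigl(\rho_uz+\sum\nolimits_ib_iy_i,\ y_1-y_0\otimes u,\ \dots,\ y_d-y_{d-1}\otimes u\Bigr).
\end{gather*}
This family is affine in $u$ and extends $\rho_u$. An element of $\Ker\rho'_u$ satisfies $y_i=y_0\otimes u^{\otimes i}$ and $\rho_uz+c_uy_0=0$. Hence $pz=0$, and then $z$ and $y_0$ vanish. Since $|Z'[p]|=|F'[p]|$, the image of each $\rho'_u$ contains $F'[p]$. The other primes are unaffected.

In the general case, suppose that a non-zero cyclic subgroup $K\subseteq F$ meets $\rho_v(Z)$ trivially for some $v$. Shrinking $K$, we may assume that its order is prime or infinite. Set
\[
Z'=Z\oplus K,\quad F'=F\oplus(K\otimes N),\quad\rho'_u(z,y)=(\rho_uz+y,\ y\otimes(u-v)).
\]
Then $K\subseteq\rho'_v(Z')$. A non-zero element $(z,y)$ of $\Ker\rho'_u$ would have $y\neq0$. If $K$ has order $p$, this gives $u-v\in pN$ and $pz=0$, so that $\rho_vz=\rho_uz=-y$. If $K$ is infinite, it gives $j(u-v)=0$ for some $j\neq0$, so that $\rho_v(jz)=-jy$. Both contradict $K\cap\rho_v(Z)=0$, so all $\rho'_u$ are injective. By transfinite induction, taking unions at limit steps, we treat all $v$ and all cyclic subgroups of $F$. Repeating this countably many times and taking the union finishes the proof.
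\end{proof}

For a pair $D$ and $\nu\in D_+$, the \emph{twist} $D^\nu$ is the pair obtained by replacing $e_1$ with $x\mapsto\nu e_1(x)\nu^{-1}$. A normal subpair $L$ of $D$ becomes a subpair $L^\nu$ of $D^\nu$. We say that $L$ is \emph{totally regular in $D$} if $L^\nu$ is regular for all $\nu\in D_+$.

\begin{lem}\label{L:Affine}
Let $M$ be an $N$-module with all $\rho_u$ injective. There is an extension of pairs $1\to L\to D\to N\to1$ such that $L$ is totally regular in $D$, and $M$ is a submodule of $\Cen(L)$. If $N$ and $M$ are finite, $D$ can be chosen finite.
\end{lem}

\begin{proof}
By Lemma~\ref{L:Essential} we may assume that $M=F\oplus Z$ with all $\rho_u(Z)$ essential. Put $R=\Z/m$ with $mM=0$ in the finite case, and $R=\Z$ otherwise. Replacing $F$ with its injective hull over $R$ preserves our assumptions, so let $F$ be injective. Let $\widehat Z$ be the injective hull of $Z$ over $R$.

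Let $U$ be the abelian group of affine maps $\widehat Z\to F$. Restricting the linear part to $Z$ gives a surjection $\ell\colon U\to\Hom(Z,F)$. Let $\Theta$ be the group of affine bijections of $\widehat Z$ whose linear part is the identity on $Z$. It acts on $U$ by $(hw)(y)=w(h^{-1}y)$, and preserves $\ell$. Every $w\in\ell^{-1}(\rho_u)$ is a bijection. Indeed, its linear part is one-to-one because $Z$ is essential in $\widehat Z$, and is onto because its image is an injective and essential submodule. It follows that $\Theta$ acts freely and transitively on each $\ell^{-1}(\rho_u)$.

Fix $w_0\in\ell^{-1}(\rho)$, and put
\begin{gather*}
D=\{(w,h,u)\in(U\rtimes\Theta)\times N:\ell(w)=\phi_u\},\\
e_0(w,h,u)=(0,h,0),\qquad e_1(w,h,u)=(w_0-hw_0,h,0).
\end{gather*}
This is a pair. It maps onto $N$, with kernel $L=\Ker\ell\rtimes\Theta$. For $\nu=(w,1,u)\in D_+$, the cocycle of $L^\nu$ is $h\mapsto w_1-hw_1$, where $w_1=w_0+w\in\ell^{-1}(\rho_u)$. By the previous paragraph it is a bijection $\Theta\to\Ker\ell$.

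For $z\in Z$, the translation $\tau_z$ is central in $\Theta$, and $w-\tau_zw$ is the constant $\ell(w)(z)$. Hence $(f,z)\mapsto(f,\tau_z,0)$, with $f$ seen as a constant map, is an embedding of $N$-modules $M\to\Cen(L)$.
\end{proof}

To pass from $N$ to $\Lambda$ we use a twisted Kaloujnine--Krasner embedding.

\begin{lem}\label{L:Wreath}
Let $\Pi$ be a pair, and $1\to L\to D\to\Pi_+\to1$ be an extension with $L$ totally regular in $D$. There is an extension of $\Pi$ by a regular pair $\widetilde L$, with underlying group $\Fun(\Pi_\circ,L)$, having the following properties.
\begin{enumerate}
\item A $\Pi$-module whose restriction to $\Pi_+$ embeds into $\Cen(L)$ embeds into $\Cen(\widetilde L)$.
\item If $L\neq1$ is abelian and $\Pi_+$ acts faithfully on it, then $\Pi$ acts faithfully on $\widetilde L$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $K=\Pi_\circ$. Make the wreath products $D\wr K=\Fun(K,D)\rtimes K$ and $\Pi_+\wr K$ into pairs, the $e_i$ acting pointwise on functions and identically on $K$. Consider the injective homomorphism
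\[
\kappa\colon\Pi\to\Pi_+\wr K,\qquad\kappa(x)=\bigl(g\mapsto s_0(g)^{-1}x\,s_0(\bar x^{-1}g),\ \bar x\bigr),
\]
and the function $\nu\in\Fun(K,\Pi_+)$ given by $\nu(g)=s_0(g)^{-1}s_1(g)$. One has $\kappa(s_0a)=(1,a)$ and $\kappa(s_1a)=\nu(1,a)\nu^{-1}$. So $\kappa$ is a morphism of pairs into $(\Pi_+\wr K)^\nu$. Lift $\nu$ to $\mu\in\Fun(K,D_+)$. The preimage of $\kappa(\Pi)$ in $(D\wr K)^\mu$ is an extension of $\Pi$ by the regular pair $\widetilde L=\prod_{g\in K}L^{\mu(g)}$.

For (1), send $m$ to the function $\widetilde m(g)=s_0(g)^{-1}m$, which is central in $\widetilde L$. By the formula for $\kappa$, this map is $\Pi$-equivariant. It commutes with $e_0$, and also with $e_1$, since
\[
(e_1\widetilde m)(g)=\nu(g)s_1(g)^{-1}e_1m=s_0(g)^{-1}e_1m.
\]
For (2), note that $\Pi_+\wr K$ acts faithfully on $\Fun(K,L)$.
\end{proof}

The last lemma will serve to cut down centres.

\begin{lem}\label{L:Outer}
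Every pair $E$ acts on a regular pair $X$ with $\Cen(X)=1$ in such a way that $E\to\Out(X)$ is injective. If $E$ is finite, $X$ can be chosen finite.
\end{lem}

\begin{proof}
Put $R=\Z/2|E|$ if $E$ is finite, and $R=\Z$ otherwise. Let $L$ be the $E_+$-module given by $Z=F=R\oplus E_+$ and $\rho_u(r,v)=(r,v+ru)$. It is faithful. All the $\rho_u$ are bijective, so $L$ is totally regular in $L\rtimes E_+$. Lemma~\ref{L:Wreath} then gives a faithful regular $E$-module $\widetilde L$.

Let $\zeta$ be a primitive sixth root of unity, so that $\zeta-1$ is a unit of $\Z[\zeta]$. Put $O=\Z[\zeta]/6$. On $S=O\times O\times\Z/6$, define
\[
\lambda_{(x,y,a)}(x',y',a')=(\zeta^ax'+a'y,\ \zeta^ay',\ a').
\]
One checks that $\lambda_s\lambda_{s'}=\lambda_{s+\lambda_s(s')}$, so $S$ is a brace. Applying $\lambda_{(0,0,1)}$ and $\lambda_{(0,1,0)}$ shows that $\Fix(S)=0$. Hence $\Cen(\Lambda_S)=1$ by \eqref{E:Centre}.

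Let $\Lambda_S$ act on $Y=\widetilde L\otimes\Z[\zeta]$ through the character $(x,y,a)\mapsto\zeta^a$ of $(S,\circ)$. The pair $X=Y\rtimes\Lambda_S$ is regular, and $E$ acts on it, through $\widetilde L$ on $Y$ and trivially on $\Lambda_S$. Suppose that $\eta\in E$ and $\xi\in X$ have the same image in $\Act(X)$. Then $\xi$, $e_0\xi$, and $e_1\xi$ centralize $\Lambda_S$, so $\xi$ projects into $\Cen(\Lambda_S)=1$. Thus $\xi$ lies in $Y$ and is fixed by $\zeta$, which forces it to be trivial. Then $\eta=1$ by faithfulness. This proves both claims.
\end{proof}

We can now prove our second main result.

\begin{thm}\label{T:Real}
Let $A$ be a brace, $M$ be a $\Lambda_A$-module, and $\omega\in H^3(A;M)$. The following are equivalent:
\begin{enumerate}
\item there are a brace $I$, a coupling $\chi$ of $A$ to $I$, and a module isomorphism $\Cen(I)\cong M$ taking $\Obs(\chi)$ to $\omega$;
\item the module $M$ is separated.
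\end{enumerate}
When these hold and $A$ and $M$ are finite, $I$ can be chosen finite.
\end{thm}

\begin{proof}
By \eqref{E:Centre}, (1) implies (2). Assume (2). The module $M'$ of Lemma~\ref{L:Efface} is then separated too. Lemmas \ref{L:Affine} and \ref{L:Wreath} give an extension of $\Lambda$ by a regular pair $T$ with submodules $M\subseteq M'\subseteq\Cen(T)$. Let $(\alpha,t)$ be a lifting with trivial defect describing this extension. Represent $\omega$ by a cocycle $k$. By Lemma~\ref{L:Efface}, $k=\delta b$ with $b\in C^2(A;M')$. The lifting $(\alpha,bt)$ has defect $k$.

This defect is trivial modulo $M$. So Lemma~\ref{L:Factor} turns $(\alpha,bt)$ into an extension $E=(T/M)\times\Lambda$ of $\Lambda$ by $T/M$. The pair $E$ acts on $T$ by $(lM,x)\mapsto\inn(l)\alpha_x$. The morphism $d\colon T\to E$, $l\mapsto(lM,1)$, has kernel $M$ and cokernel $\Lambda$, and it satisfies
\begin{equation}\label{E:Crossed}
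d({}^\eta l)=\eta\,d(l)\,\eta^{-1},\qquad{}^{d(l)}l'=ll'l^{-1}\qquad(\eta\in E,\ l,l'\in T).
\end{equation}

Take the pair $X$ given by Lemma~\ref{L:Outer} for $E$, and let $T$ act on it through $d$. The pair $L=X\rtimes T$ is regular, hence isomorphic to $\Lambda_I$ for some brace $I$. Clearly $M\subseteq\Cen(L)$. Conversely, an element $(\xi,l)$ of $\Cen(L)$ has trivial image in $\Act(X)$. Then $d(l)$ has trivial image in $\Out(X)$, so $l\in M$, and therefore $\xi\in\Cen(X)=1$. Thus $\Cen(L)=M$.

By \eqref{E:Crossed}, the pair $E$ acts diagonally on $L$, and $d(l)$ acts as conjugation by $l$. This gives a coupling $\chi\colon\Lambda\to\Out(L)$, which induces the original action on $M$. The actions of the elements $(1,x)\in E$, together with the cochain $bt$, form a lifting of $\chi$. Its defect is computed inside $T$, and equals $k$. Hence $\Obs(\chi)=\omega$. If $A$ and $M$ are finite, then so are $M'$, $T$, $E$, $X$, and $I$.
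\end{proof}

By Proposition~\ref{P:Trivial}, the group $\HLV^3(A;\Gamma)$ therefore consists exactly of the obstructions of couplings to braces $I$ with $\Fix(I)=\Ann(I)=\Gamma$ and with trivial action on the centre. For instance, Example~\ref{EX:Zp} shows that for each prime $p$ there is a finite brace admitting a coupling of $\Z/p$ which comes from no brace extension.

\begin{thebibliography}{99}

\bibitem{AS} A.~Albano and P.~Stefanelli. Action accessibility in the variety of skew braces. arXiv:2605.30097.

\bibitem{Bach} D.~Bachiller. Extensions, matched products, and simple braces. \emph{J. Pure Appl. Algebra}, 222:1670--1691, 2018.

\bibitem{Barr} M.~Barr. Harrison homology, Hochschild homology and triples. \emph{J. Algebra}, 8:314--323, 1968.

\bibitem{BDG} N.~Ben David and Y.~Ginosar. On groups of $I$-type and involutive Yang--Baxter groups. \emph{J. Algebra}, 458:197--206, 2016.

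\bibitem{BFP} D.~Bourn, A.~Facchini, and M.~Pompili. Aspects of the category SKB of skew braces. \emph{Comm. Algebra}, 51:2129--2143, 2023.

\bibitem{BM} D.~Bourn and A.~Montoli. Intrinsic Schreier--Mac Lane extension theorem II: the case of action accessible categories. \emph{J. Pure Appl. Algebra}, 216:1757--1767, 2012.

\bibitem{Brown} K.~S. Brown. \emph{Cohomology of groups}. Springer, 1982.

\bibitem{CJO} F.~Ced\'o, E.~Jespers, and J.~Okni\'nski. Braces and the Yang--Baxter equation. \emph{Comm. Math. Phys.}, 327:101--116, 2014.

\bibitem{Dus} J.~Duskin. Simplicial methods and the interpretation of ``triple'' cohomology. \emph{Mem. Amer. Math. Soc.}, no.~163, 1975.

\bibitem{EM47} S.~Eilenberg and S.~MacLane. Cohomology theory in abstract groups. II. Group extensions with a non-abelian kernel. \emph{Ann. of Math.}, 48:326--341, 1947.

\bibitem{EM54} S.~Eilenberg and S.~MacLane. On the groups $H(\Pi,n)$. II. Methods of computation. \emph{Ann. of Math.}, 60:49--139, 1954.

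\bibitem{GGV} J.~A. Guccione, J.~J. Guccione, and C.~Valqui. Extensions of linear cycle sets. arXiv:2111.07953.

\bibitem{HS} G.~Hochschild and J.-P. Serre. Cohomology of group extensions. \emph{Trans. Amer. Math. Soc.}, 74:110--134, 1953.

\bibitem{LV} V.~Lebed and L.~Vendramin. Cohomology and extensions of braces. \emph{Pacific J. Math.}, 284:191--212, 2016.

\bibitem{Let} T.~Letourmy. Homology and modules of Yetter--Drinfeld braces. arXiv:2612.05564.

\bibitem{ML} S.~Mac Lane. \emph{Homology}. Springer, 1963.

\bibitem{Rathee} N.~Rathee. Extensions and Well's type exact sequence of skew braces. arXiv:2112.10343.

\bibitem{RY} N.~Rathee and M.~K. Yadav. Cohomology, extensions and automorphisms of skew braces. arXiv:2102.12235.

\bibitem{Reu} C.~Reutenauer. \emph{Free Lie algebras}. Oxford University Press, 1993.

\bibitem{RV12} D.~Rodelo and T.~Van der Linden. Higher central extensions via commutators. \emph{Theory Appl. Categ.}, 27:189--209, 2012.

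\bibitem{RV16} D.~Rodelo and T.~Van der Linden. Higher central extensions and cohomology. \emph{Adv. Math.}, 287:31--108, 2016.

\bibitem{Rump} W.~Rump. Braces, radical rings, and the quantum Yang--Baxter equation. \emph{J. Algebra}, 307:153--170, 2007.

\end{thebibliography}

\end{document}
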